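# The weighted Hardy inequality in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-weight $L^p\to L^q$ inequality for the rectangular Hardy operator on $(0,\infty)^n$, with no structural assumptions on the weights. For $1<p<q<\infty$ we characterize it in every dimension, also for products of Oinarov kernels. In the plane we give explicit integral conditions for $0<q<p$, $p>1$. For $p=q$ we show that Sawyer's two-dimensional testing theorem does not extend: in dimension three, testing characterizes the weak type but not the strong type. In dimension four, testing fails for the weak type too, and the problem with $q\le p$ contains the two-weight problem for an arbitrary nonnegative matrix.

## 1. Introduction

Order $\mathbb R^n_+=(0,\infty)^n$ coordinatewise, and write $\wedge,\vee$ for the coordinatewise minimum and maximum. Put $D_z=\{y:y\le z\}$ and $U_z=\{x:x\ge z\}$. Throughout, $\sigma$ and $\omega$ are Borel measures such that
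$$V(z)=\sigma(D_z),\qquad W(z)=\omega(U_z)$$
are finite for every $z$. Define
$$Hf(x)=\int_{D_x}f\,d\sigma,\qquad H^*g(y)=\int_{U_y}g\,d\omega .$$
Let $1<p<\infty$ and $0<q<\infty$. Let $N=N_{p,q}(\sigma,\omega)$ be the best constant in
$$\|Hf\|_{L^q(\omega)}\le N\|f\|_{L^p(\sigma)},\qquad f\ge0 .$$
For $d\sigma=v^{1-p'}dy$ and $d\omega=w\,dx$, this is the classical inequality
$$\Big(\int_{\mathbb R^n_+}\Big(\int_0^{x_1}\!\!\cdots\!\int_0^{x_n}h\Big)^q w(x)\,dx\Big)^{1/q}\le N\Big(\int_{\mathbb R^n_+} h^pv\Big)^{1/p}.$$
Constants implicit in $\lesssim$ and $\approx$ depend only on $p,q,n$. We set $0\cdot\infty=0/0=0$.

### Known results

In one dimension the problem is solved by work of Muckenhoupt, Bradley, Maz'ya, Rozin, Sinnamon and others; see [KMP]. It is also solved for Oinarov kernels [O]. Křepela [K] supplied the last missing explicit conditions, those for $q<1$.

For $n=2$ and $p\le q$, Sawyer [S] gave a characterization by three conditions. For $p=q$ his theorem yields $N\approx\mathfrak T+\mathfrak T^*$, where
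$$\mathfrak T=\sup_z\frac{\|H1_{D_z}\|_{L^p(\omega)}}{V(z)^{1/p}},\qquad \mathfrak T^*=\sup_z\frac{\|H^*1_{U_z}\|_{L^{p'}(\sigma)}}{W(z)^{1/p'}} .$$
Indeed, each of his three constants is at most $\max(\mathfrak T,\mathfrak T^*)\le N$.

Stepanov and Ushakova [SU1] proved that for $n=2$ and $p<q$ one condition suffices:
$$A:=\sup_z V(z)^{1/p'}W(z)^{1/q}<\infty .$$
They also study $n=2$, $1<q<p$ in [SU1, SU2]. The equivalence stated for that range in the arXiv version of [SU1] does not hold; see §4.5.

For $n\ge3$, criteria are known under extra assumptions, such as one weight being a product of functions of one variable [PU]. To my knowledge, none was known for general weights for any $1<p,q<\infty$. On the bi-tree, Mozolyako, Psaromiligkos and Volberg [MPV] showed that testing an embedding on indicators, on one side only, does not imply its boundedness.

### New results

Let $k_1,\dots,k_n$ be *Oinarov kernels*. This means that $k_i(s,t)\ge0$ is a Borel function of $s\le t$, nonincreasing in $s$ and nondecreasing in $t$, and that
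$$k_i(s,u)\le\theta\,(k_i(s,t)+k_i(t,u))\qquad(s\le t\le u).$$
Put $H_kf(x)=\int_{D_x}\prod_ik_i(y_i,x_i)f(y)\,d\sigma(y)$. For $S\subset\{1,\dots,n\}$ let
$$A_S=\sup_z\Big(\int_{U_z}\prod_{i\in S}k_i(z_i,x_i)^q\,d\omega(x)\Big)^{1/q}\Big(\int_{D_z}\prod_{i\notin S}k_i(y_i,z_i)^{p'}d\sigma(y)\Big)^{1/p'} .$$

**Theorem A (every dimension, $p<q$).** Let $1<p<q<\infty$ and $C=(2^{(1/p-1/q)/n}-1)^{-n}$. Then
$$A\le N\le CA .$$
More generally,
$$\max_SA_S\le\|H_k\|_{L^p(\sigma)\to L^q(\omega)}\le C\theta^n\sum_SA_S .$$

**Theorem B (the plane, $q<p$).** Let $n=2$, $0<q<p$ and $1/r=1/q-1/p$.

(a) If $q>1$, then $N^r\approx B_1+B_2$, where
$$B_1=\int\Big(\int_{U_y}V(x_1,y_2)^{q-1}d\omega(x)\Big)^{r/q}d\sigma(y),$$
$$B_2=\int\Big(\int_{D_x}W(y_1,x_2)^{p'-1}d\sigma(y)\Big)^{r/p'}d\omega(x).$$

(b) If $q<1$, then $N^r\approx B_3+B_4$, where
$$B_3=\int\Big(\int_{U_y}V(x)^{q-1}d\omega(x)\Big)^{r/q}d\sigma(y),$$
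$$B_4=\int\Big(\int_{D_x}\omega\big([y_1,\infty)\times[y_2,x_2]\big)^{p'-1}d\sigma(y)\Big)^{r/p'}d\omega(x).$$

For $q=1$, Fubini's theorem gives $N=\|W\|_{L^{p'}(\sigma)}$. With Sawyer's theorem, this settles the planar problem for all $1<p<\infty$ and $0<q<\infty$.

For $p=q$, define the testing constants over all Borel sets of finite measure:
$$\mathfrak R=\sup_E\frac{\|H1_E\|_{L^p(\omega)}}{\sigma(E)^{1/p}},\qquad \mathfrak R^*=\sup_E\frac{\|H^*1_E\|_{L^{p'}(\sigma)}}{\omega(E)^{1/p'}} .$$
By duality and Kolmogorov's inequality,
$$\mathfrak R^*\approx\|H\|_{L^p(\sigma)\to L^{p,\infty}(\omega)},\qquad \mathfrak R\approx\|H^*\|_{L^{p'}(\omega)\to L^{p',\infty}(\sigma)} .\tag{1}$$

**Theorem C (dimension three, $p=q$).**

(a) If $n=3$, then $\mathfrak R\approx\mathfrak T$ and $\mathfrak R^*\approx\mathfrak T^*$. Thus $H$ has weak type $(p,p)$ if and only if $\mathfrak T^*<\infty$.

(b) For every $n\ge3$ and $1<p<\infty$ there are weights $0<v,w<\infty$ with $\mathfrak R+\mathfrak R^*<\infty$ and $N_{p,p}=\infty$.

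So Sawyer's theorem fails for $n\ge3$, even if both $H$ and $H^*$ are tested on all indicator functions.

**Theorem D (dimension four).** Let $n\ge4$.

(a) Let $K=(K_{ab})$ be a finite matrix with rational entries in $[0,1]$, and let $0<\varepsilon<1$. There are $c>0$ and absolutely continuous probability measures $\omega_a,\sigma_b$ with the following property. For all $p>1$, all $0<q\le p$ and all $\alpha_a,\beta_b>0$,
$$(1-\varepsilon)^{1/q}\|K\|\le c\,N_{p,q}\Big(\sum_b\beta_b\sigma_b,\sum_a\alpha_a\omega_a\Big)\le\|K\| ,$$
where $\|K\|$ is the best constant in
$$\Big(\sum_a\alpha_a\Big(\sum_bK_{ab}\beta_bf_b\Big)^q\Big)^{1/q}\le\|K\|\Big(\sum_b\beta_bf_b^p\Big)^{1/p},\qquad f_b\ge0.$$

(b) For every $p$, the ratio $\mathfrak R/\mathfrak T$ is unbounded over pairs of finite measures.

Theorem D(a) is a reduction: a criterion for $n\ge4$ and $q\le p$ would give one for every nonnegative matrix, with constants independent of its size. I do not obtain a strong-type criterion for $n\ge3$ and $q\le p$. In particular, finding one for $n=3$ remains open.

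## 2. Preliminaries

The reflection $z\mapsto(1/z_1,\dots,1/z_n)$ reverses the order and so interchanges the roles of $H$ and $H^*$.

In Theorems B and C(a) **we may assume that $\sigma$ and $\omega$ are finite**. To see this, restrict $\sigma$ to $(0,m]^n$ and $\omega$ to $[1/m,m]^n$. This leaves $V$ unchanged on $(0,m]^n$. As $m\to\infty$, the quantities $N$, $B_i$ and $\mathfrak R$ increase to their original values. The restriction does not increase $\mathfrak T$, since $D_z\cap(0,m]^n$ is again a lower orthant.

**Lemma 1.** Let $m$ be a finite measure, $\phi$ a real measurable function and $t\ge0$. Then
$$m\big\{y:\ m\{\phi\le\phi(y)\}\le t\big\}\le t .$$

*Proof.* If nonempty, this set is an increasing union of sets $\{\phi\le\phi(y_k)\}$ with $y_k$ in the set. Each has measure at most $t$. ∎

We use the following notation in §§4–5. Given $f\ge0$ in $L^p(\sigma)$, with $Hf>0$ $\omega$-a.e. if $q<1$, put
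$$G=Hf,\qquad F=H^*(G^{q-1}),\qquad d\mu=f\,d\sigma,\qquad d\nu=G^{q-1}d\omega .$$
Then $G(z)=\mu(D_z)$ is nondecreasing and $F(z)=\nu(U_z)$ is nonincreasing.

An *edge* is a pair $(y,x)$ with $y\le x$. Let $\pi$ be the restriction of $\mu\otimes\nu$ to the edges. Its total mass is
$$\Pi=\int G^q\,d\omega=\int F\,d\mu .$$
If a Borel set $\mathcal E$ of edges has $\pi(\mathcal E)\ge c\Pi$, then by Fubini's theorem
$$X=\Big\{x:\mu\{y:(y,x)\in\mathcal E\}\ge\tfrac c2G(x)\Big\}\quad\text{satisfies}\quad\int_XG^q\,d\omega\ge\tfrac c2\Pi .\tag{2}$$
The symmetric statement holds for sections at fixed $y$.

## 3. Proof of Theorem A

We use the mass-bisection idea of Christ and Kiselev [CK]. A multiparameter version for maximal operators appears in [BK]. The first assertion of the theorem is the case $k_i\equiv1$, $\theta=1/2$ of the second.

For $y\le z\le x$, put
$$k_S(y,z,x)=\prod_{i\in S}k_i(z_i,x_i)\prod_{i\notin S}k_i(y_i,z_i).$$
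The assumptions on the kernels give
$$\max_Sk_S(y,z,x)\le\prod_ik_i(y_i,x_i)\le\theta^n\sum_Sk_S(y,z,x).$$
For fixed $z$, each $k_S$ is a rank-one kernel on $D_z\times U_z$. Its norm is the product in the definition of $A_S$. This proves the lower bound. It also shows that, with $A'=\theta^n\sum_SA_S$,
$$\|1_{U_z}H_k(h1_{D_z})\|_{L^q(\omega)}\le A'\|h\|_{L^p(\sigma)} .\tag{3}$$

Let $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$. Put $dm=f^pd\sigma$ and $M_i(t)=m\{y_i\le t\}$. To handle atoms, introduce $\tau\in(0,1)$ and define
$$u_i(y,\tau)=M_i(y_i-)+\tau\big(M_i(y_i)-M_i(y_i-)\big).$$
Under $\tilde m=m\otimes d\tau$, each $u_i$ is uniformly distributed on $[0,1]$. Moreover,
$$\{u_i<M_i(x_i)\}\subset\{y_i\le x_i\}\subset\{u_i\le M_i(x_i)\}.$$
Hence, with $P_x=\prod_i[0,M_i(x_i))$, the set $\{u\in P_x\}$ is contained in $\{y\le x\}$ and differs from it by an $\tilde m$-null set.

For $j\in\{1,2,\dots\}^n$, let $\mathcal D_j$ be the half-open dyadic boxes in $[0,1)^n$ with side lengths $2^{-j_1},\dots,2^{-j_n}$. Binary expansion of the numbers $M_i(x_i)$, with $1=0.11\ldots$, partitions $P_x$ into dyadic boxes, at most one from each $\mathcal D_j$. Let $E_R$ be the set of $x$ whose partition uses $R$. Put
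$$f_R(y)=f(y)\int_0^11_R(u(y,\tau))\,d\tau,\qquad m_R=\tilde m\{u\in R\}.$$
Then $\|f_R\|_{L^p(\sigma)}^p\le m_R$, and
$$H_kf=\sum_j\sum_{R\in\mathcal D_j}1_{E_R}H_kf_R .$$

If $f_R(y)>0$ and $x\in E_R$, then $y\le x$. So, if both sets are nonempty, the coordinatewise supremum $z$ of $\{f_R>0\}$ satisfies $\{f_R>0\}\subset D_z$ and $E_R\subset U_z$. Thus (3) applies to every term.

For fixed $j$, the sets $E_R$ are disjoint, $\sum_Rm_R\le1$, and $m_R\le2^{-\max_i j_i}$. Therefore
$$\Big\|\sum_{R\in\mathcal D_j}1_{E_R}H_kf_R\Big\|_{L^q(\omega)}\le A'\Big(\sum_{R\in\mathcal D_j}m_R^{q/p}\Big)^{1/q}\le A'\,2^{-(1/p-1/q)(j_1+\dots+j_n)/n}.$$
Summing over $j$ gives $\|H_kf\|_{L^q(\omega)}\le CA'$. ∎

## 4. Proof of Theorem B

The measures are finite, so $N<\infty$. If $N=0$, the set of edges is $\sigma\otimes\omega$-null and all $B_i$ vanish. Assume $N>0$.

For $\sigma$-a.e. $y$ we have $\omega(U_y\cap\{V=0\})=0$. We may therefore remove $\{V=0\}$ from $\omega$ without changing $N$ or any $B_i$.

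For an edge $(y,x)$, put
$$\rho(y,x)=\begin{cases}W(y_1,x_2),&q>1,\\ \omega([y_1,\infty)\times[y_2,x_2]),&q<1,\end{cases}\qquad \Psi(x)=\int_{D_x}\rho(y,x)^{p'-1}d\sigma(y).$$
Thus $\int\Psi^{r/p'}d\omega$ is $B_2$ or $B_4$, respectively.

### 4.1. An extremal function

A maximizing sequence in the positive part of the unit ball of $L^p(\sigma)$ has a weakly convergent subsequence. Along it, $Hf_k$ converges pointwise and boundedly. So there is a maximizer $f$ of norm one.

For bounded $h\ge0$, the inequality $\|H(f+th)\|_q^q\le N^q\|f+th\|_p^q$ is an equality at $t=0$. Taking right derivatives and using Fatou's lemma gives
$$\int(Hf)^{q-1}Hh\,d\omega\le N^q\int f^{p-1}h\,d\sigma .$$
If $q<1$, the choice $h=1$ shows that $Hf>0$ $\omega$-a.e.

It follows that $H^*((Hf)^{q-1})\le N^qf^{p-1}$ $\sigma$-a.e. Both sides have the same integral against $f\,d\sigma$, so equality holds a.e. Since $q\ne p$, we can rescale $f$ to remove the factor $N^q$. In the notation of §2 we then have
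$$f=F^{p'-1},\qquad \Pi=\int G^qd\omega=\int f^pd\sigma=N^r .\tag{4}$$
We use the first identity to define $f$ everywhere. Then $f$ is nonincreasing.

### 4.2. The upper bound for $N$

Let $\mathcal E_1$ be the set of edges with $F(x)\ge F(y)/8$.

**Case 1: $\pi(\mathcal E_1)\ge\Pi/4$.** On $\mathcal E_1$ we have $f(y)\lesssim f(x)$. So $G(x)\lesssim f(x)V(x)$ on the set $X$ given by (2), and
$$\Pi\lesssim\int(fV)^q\,d\omega .$$
Since $f$ is nonincreasing,
$$(f(x)V(x))^q\le\int_{D_x}f(y)^qV(x)^{q-1}d\sigma(y).$$
By Lemma 1, $V(x_1,y_2)>V(x)/2$ for all $y$ in a subset of $D_x$ of $\sigma$-measure at least $V(x)/2$. So for $q>1$ we also have
$$(f(x)V(x))^q\lesssim\int_{D_x}f(y)^qV(x_1,y_2)^{q-1}d\sigma(y).$$
Fubini's theorem and Hölder's inequality give $\Pi\lesssim\Pi^{q/p}B^{q/r}$, where $B=B_1$ if $q>1$ and $B=B_3$ if $q<1$. Hence $\Pi\lesssim B$.

**Case 2: $\pi(\mathcal E_1)<\Pi/4$.** Let $\mathcal E_2$ be the set of edges with
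$$F(x)<F(y)/8,\qquad G(y_1,x_2)>G(x)/8,\qquad G(x_1,y_2)>G(x)/8 .$$
By Lemma 1 for $\mu|_{D_x}$, each of the last two conditions fails on a set of $\pi$-measure at most $\Pi/8$. So $\pi(\mathcal E_2)\ge\Pi/2$. Put
$$S_y=\{x:(y,x)\in\mathcal E_2\},\qquad Y=\{y:\ 0<F(y)<\infty,\ \nu(S_y)\ge F(y)/4\}.$$
The symmetric form of (2) gives $\int_YF\,d\mu\ge\Pi/4$.

Fix $y\in Y$. The key planar observation is
$$x,x'\in S_y,\quad G(x')\ge8G(x)\quad\Longrightarrow\quad x'\ge x .\tag{5}$$
Indeed, $G(y_1,x_2')>G(x')/8\ge G(x)$. Since $y_1\le x_1$, this forces $x_2'>x_2$. In the same way, $x_1'>x_1$.

By (5), for every $x\in S_y$,
$$\nu\{x'\in S_y:G(x')\ge8G(x)\}\le F(x)<F(y)/8 .$$
Let $t=\inf_{S_y}G$ and let $G(x)$ decrease to $t$. We find that
$$E_y=\{x\in S_y:\ t\le G(x)\le8t\}\quad\text{satisfies}\quad\nu(E_y)\ge F(y)/8 .$$
Here $t>0$, because $E_y$ is nonempty and $G>0$ on $S_y$.

Apply Lemma 1 to $\nu|_{E_y}$, with $\phi(x)=-x_2$ if $q>1$ and $\phi(x)=x_2$ if $q<1$. For all $x$ in a subset of $E_y$ of $\nu$-measure at least $F(y)/16$,
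$$F(y)/16<\nu\{x'\in E_y:\phi(x')\le\phi(x)\}\le8^{|q-1|}G(x)^{q-1}\rho(y,x).$$
So the Borel set of edges on which $F(y)\le16\cdot8^{|q-1|}G(x)^{q-1}\rho(y,x)$ has $\pi$-measure at least $\Pi/64$.

Apply (2) to this set, recalling that $d\mu=F^{p'-1}d\sigma$. On the resulting set $X$,
$$G\lesssim G^{(q-1)(p'-1)}\Psi,\qquad\text{and hence}\qquad G^q\lesssim\Psi^{r/p'} .$$
Therefore $\Pi\lesssim\int\Psi^{r/p'}d\omega$. By (4), the upper bounds in (a) and (b) follow.

### 4.3. A covering lemma

For $y\le x$, put $R(y,x)=(0,x_1]\times[y_2,x_2]$.

**Lemma 2.** For finite measures $\alpha,\beta$ on $\mathbb R^2_+$,
$$\alpha\{y:\ \beta(R(y,x))>\alpha(D_x)\text{ for some }x\ge y\}\le\beta(\mathbb R^2_+).$$

*Proof.* Let $E_x=\{y\le x:\beta(R(y,x))>\alpha(D_x)\}$. The strict inequality persists when $x$ is slightly enlarged, so the set in question is the union of the Borel sets $E_x$ over rational $x$. It suffices to treat finitely many $x$.

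Go through them in order of nonincreasing $x_1$. Select $x$ if $E_x$ contains a point $y(x)$ outside all previously selected orthants. The selected orthants cover all the sets $E_x$.

If $x'$ was selected before $x$, then $y(x)_1\le x_1\le x_1'$, and so $y(x)_2>x_2'$. Hence the selected sets $R(y(x),x)$ are disjoint. Summing over the selected points gives
$$\sum\alpha(D_x)\le\sum\beta(R(y(x),x))\le\beta(\mathbb R^2_+).\qquad∎$$

### 4.4. The lower bounds for $N$

**$B_1$ and $B_2$.** Let $q>1$. For $u\ge0$, define
$$\mathcal Mu(y)=\sup_{x\ge y}\frac1{V(x)}\int_{R(y,x)}u\,d\sigma .$$
By Lemma 2, $\mathcal M$ has weak type $(1,1)$ with respect to $\sigma$. It is bounded on $L^\infty(\sigma)$, and hence on $L^{p/q}(\sigma)$.

Let $u$ be bounded and put $h=(\mathcal Mu)^{1/q}$. We claim that
$$\int_{D_x}u(y)V(x_1,y_2)^{q-1}d\sigma(y)\lesssim(Hh(x))^q .\tag{6}$$
For $j\in\mathbb Z$, put
$$L_j=\{y\in D_x:2^j<V(x_1,y_2)\le2^{j+1}\},\qquad a_j=\int_{L_j}u\,d\sigma .$$
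If $a_j>0$, choose $s\le t$ among the second coordinates of points of $L_j$ so that $L_j\cap\{s\le y_2\le t\}$ carries at least half of $a_j$. Using $(x_1,t)$ in the supremum, we get $\mathcal Mu\ge2^{-j-2}a_j$ on $D_{(x_1,s)}$. This subset of $D_x$ has $\sigma$-measure greater than $2^j$.

Integrating the decreasing rearrangement of $h1_{D_x}$ over the intervals $(2^{j-1},2^j)$ gives
$$Hh(x)\ge\sum_j2^{j-1}(2^{-j-2}a_j)^{1/q}\gtrsim\Big(\sum_j2^{j(q-1)}a_j\Big)^{1/q}.$$
This proves (6).

Integrate (6) against $\omega$. The result is at most a constant times $N^q\|\mathcal Mu\|_{p/q}\lesssim N^q\|u\|_{p/q}$. Since $(p/q)'=r/q$, duality gives $B_1\lesssim N^r$. The same bound for $H^*:L^{q'}(\omega)\to L^{p'}(\sigma)$, after reflection, is $B_2\lesssim N^r$.

**$B_3$.** Let $q<1$. Jensen's inequality gives $V^{q-1}Hu\le(H(u^{1/q}))^q$. Hence $\int V^{q-1}Hu\,d\omega\le N^q\|u\|_{p/q}$, and duality gives $B_3\le N^r$.

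**$B_4$.** Let $q<1$. Take the extremal function (4) and put $\psi=(\Psi/G)^{p-1}$. Fix $t>0$ and let $Z=\{G^{1-q}>t/2\}$.

Suppose $\psi(x)>t$. Since $G(x)=\int_{D_x}F^{p'-1}d\sigma$, some $y\le x$ satisfies
$$\rho(y,x)>tF(y)\ge2\,\omega(U_y\setminus Z).$$
Consequently,
$$\omega\big(Z\cap([y_1,\infty)\times[y_2,x_2])\big)>\omega(U_y\setminus Z).$$
The reflected form of Lemma 2, with $\alpha=\omega|_{Z^c}$ and $\beta=\omega|_Z$, gives $\omega(\{\psi>t\}\setminus Z)\le\omega(Z)$. Thus
$$\omega\{\psi>t\}\le2\,\omega\{G^{1-q}>t/2\}.$$
Integrating in $t$ gives $\int\psi^{q/(1-q)}d\omega\lesssim\Pi$. By Hölder's inequality,
$$B_4=\int G^{r/p'}\psi^{r/p}d\omega\le\Big(\int G^qd\omega\Big)^{\frac{p-1}{p-q}}\Big(\int\psi^{\frac q{1-q}}d\omega\Big)^{\frac{1-q}{p-q}}\lesssim\Pi=N^r .$$
This completes the proof of Theorem B. ∎

### 4.5. Comparison with an earlier functional

For $1<q<p$, the arXiv version of [SU1, Theorem 2.1] states that $N^r$ is comparable to
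$$\mathcal B=\int\partial_2(V^{r/p'})\,\partial_1(-W^{r/q})\,dz .$$
The bound $N^r\lesssim\mathcal B$ fails. We use an antidiagonal example; for a similar discrete one, see [W, §2].

On $(0,M)^2$, put $t=z_1+z_2-M$ and
$$d\sigma=1_{\{0<t<1\}}dz,\qquad d\omega=t^{-q-1}1_{\{t>1\}}dz.$$
Then $V=0$ for $t\le0$, and $W=0$ outside the square. In the rest of the square,
$$V\le t,\qquad\partial_2V\le1,\qquad W\lesssim(1+t)^{1-q},\qquad|\partial_1W|\lesssim(1+t)^{-q}.$$
So the integrand is $\lesssim(1+t)^{-1}$, and $\mathcal B\lesssim M\log M$ for large $M$.

On the other hand, $V\ge t/2$ for $t\ge1$. Testing with $f=1$ gives $N^r\gtrsim M(\log M)^{r/q}$, and $r/q>1$.

## 5. Proof of Theorem C

Write $z^i(t)$ for the point $z$ with its $i$-th coordinate replaced by $t$. Part (a) uses one fact about $\mathbb R^3$ twice: *of any two points, one is at most the other in at least two coordinates.*

### 5.1. Part (a)

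**Lemma 3.** Let $\sigma$ be finite. Let $\Omega\subset\mathbb R^3_+$ be a Borel set with $D_z\subset\Omega$ for all $z\in\Omega$. There is a countable set $\mathcal Z\subset\Omega$ such that

- $\sum_{\zeta\in\mathcal Z}V(\zeta)\le2\sigma(\Omega)$;
- every $z\in\Omega$ with $V(z)>0$ satisfies $V(z\wedge\zeta)\ge V(z)/12$ for some $\zeta\in\mathcal Z$.

*Proof.* For $V(z)>0$, define the core
$$C_z=\{y\in D_z:\ V(z^i(y_i))>V(z)/6\ \text{ for }i=1,2,3\}.$$
Lemma 1 gives $\sigma(C_z)\ge V(z)/2$.

Suppose $y\in C_z\cap C_{z'}$. After exchanging $z$ and $z'$ if necessary, there is $i$ with $z_j\le z_j'$ for both $j\ne i$. Then $z^i(y_i)\le z\wedge z'$, so
$$V(z\wedge z')\ge\tfrac16\min(V(z),V(z')).\tag{7}$$

For $j=0,1,\dots$ in turn, consider the points $z\in\Omega$ with $2^{-j-1}\sigma(\Omega)<V(z)\le2^{-j}\sigma(\Omega)$. Select a maximal family of them whose cores are disjoint from each other and from all cores selected earlier. Each such family is finite. Let $\mathcal Z$ be their union.

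Disjointness of the cores gives the first assertion. By maximality, every core $C_z$ meets a selected core $C_\zeta$ with $V(\zeta)\ge V(z)/2$. So (7) gives the second. ∎

By reflection, it suffices to prove $\mathfrak R\lesssim\mathfrak T$ for finite measures. Then $\mathfrak R<\infty$, and we may assume $\mathfrak R>0$. Choose $E$ with $\sigma(E)>0$ so that, in the notation of §2 with $f=1_E$ and $q=p$,
$$\tfrac12\mathfrak R^p\sigma(E)\le\Pi\le\mathfrak R^p\sigma(E).\tag{8}$$
Discard the edges $(y,x)$ of the following three kinds.

1. Edges with $F(y)\le\Pi/(8\sigma(E))$. They have $\pi$-measure at most $\Pi/8$.

2. Edges with $F(y^i(x_i))\le F(y)/24$ for some $i$. By Lemma 1 for $\nu|_{U_y}$, they have measure at most $\Pi/8$.

3. Edges with $G(y^i(x_i))\le G(x)/24$ for all $i$. They have measure at most $\Pi/4$.

To verify the third bound, fix $x$ and let $S$ be the set of such $y$. For $y,y'\in S$ there is $i$ with $y'\le y^i(x_i)$, or the same holds with $y$ and $y'$ exchanged. Hence
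$$\mu(S)^2\le2\int_S\sum_{i=1}^3G(y^i(x_i))\,d\mu(y)\le\tfrac14G(x)\mu(S).$$

The remaining edges have measure at least $\Pi/2$. Put
$$\lambda=\frac{\Pi}{192\,\sigma(E)},\qquad\Omega=\{F>\lambda\}.$$
For each remaining edge, one of the points $z=y^i(x_i)$ satisfies
$$z\le x,\qquad z\in\Omega,\qquad V(z)\ge G(z)>G(x)/24 .\tag{9}$$

Next, Hölder's inequality gives
$$\lambda\sigma(\Omega)\le\int(H1_\Omega)\,G^{p-1}d\omega\le\mathfrak R\,\sigma(\Omega)^{1/p}\Pi^{1/p'} .$$
By (8), $\lambda\approx\mathfrak R^p$. The powers of $\mathfrak R$ therefore cancel, and $\sigma(\Omega)\lesssim\sigma(E)$.

Since $F$ is nonincreasing, Lemma 3 applies to $\Omega$. By (9), for each remaining edge $(y,x)$ there is $\zeta\in\mathcal Z$ with
$$G(x)\le288\,V(x\wedge\zeta)=288\,H1_{D_\zeta}(x).$$
It follows that
$$\Pi/2\le288^p\sum_{\zeta\in\mathcal Z}\|H1_{D_\zeta}\|_{L^p(\omega)}^p\lesssim\mathfrak T^p\sigma(\Omega)\lesssim\mathfrak T^p\sigma(E).$$
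With (8), this gives $\mathfrak R\lesssim\mathfrak T$. ∎

### 5.2. Part (b): a finite example

Let $J,J'$ range over the dyadic subintervals of $[0,1)$ of generation $0,\dots,M-1$. Write $J=[a_J,b_J)$ and $|J|=2^{-d(J)}$.

Give $\sigma$ an atom of mass $\sigma_J=|J|^{1-p'}$ at
$$y_J=(a_J,\,-b_J,\,-d(J)).$$
For each integer $1\le L\le d(J')+1$, give $\omega$ an atom of mass $|J'|L^{-p-1}$ at
$$x_{J',L}=(a_{J'},\,-b_{J'},\,-d(J')+L-1).$$
Translate all these points into $\mathbb R^3_+$.

We have $y_J\le x_{J',L}$ exactly when $J\supset J'$ and $d(J)>d(J')-L$. So $x_{J',L}$ represents a vertical path of $L$ vertices in the dyadic tree. The bottom vertex of a length-$L$ path through $J$ is a subinterval of $J$ in one of $L$ generations. Hence
$$\omega\{\text{paths of length }L\text{ through }J\}\le|J|L^{-p}.\tag{10}$$
Put $u_J=f(y_J)\sigma_J$. Then $Hf$ is the sum of $u$ along the path, and $\|f\|_p^p=\sum_Ju_J^p|J|$.

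**The norm is large.** For $u\equiv1$ we have $\|f\|_p^p=M$, while
$$\|Hf\|_p^p=\sum_{d=0}^{M-1}\sum_{L=1}^{d+1}\frac1L\gtrsim M\log M .$$
Thus $N^p\gtrsim\log M$.

**$\mathfrak R$ is bounded.** The masses $\sigma_J$ grow geometrically along each path. So $(H1_E)^p$ is at most a constant times the sum of $\sigma_J^p$ over the vertices of the path that lie in $E$. By (10) and $\sigma_J^{p-1}|J|=1$,
$$\|H1_E\|_p^p\lesssim\sum_{y_J\in E}\sigma_J^p|J|\sum_{L\ge1}L^{-p}\lesssim\sigma(E).$$

**$\mathfrak R^*$ is bounded.** Suppose the sum of $u$ along a path of length $L$ exceeds $\lambda$. Then the terms with $u_J>\lambda/(2L)$ contribute more than $\lambda/2$. Chebyshev's inequality and (10) give
$$\omega\{Hf>\lambda\}\le\frac2\lambda\sum_{J:\,u_J>0}u_J|J|\sum_{L>\lambda/(2u_J)}L^{-p}\lesssim\lambda^{-p}\sum_Ju_J^p|J| .$$

By (1), the weak-type norms of both $H$ and $H^*$ are bounded independently of $M$.

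### 5.3. Part (b): positive weights

For $n>3$, append constant coordinates. After scaling and translation, all atoms lie at positive integer points.

Spread each $\sigma$-atom at $y$ uniformly over $y+(-\frac12,0)^n$, and each $\omega$-atom at $x$ uniformly over $x+(0,\frac12)^n$. A point of the first cube is below a point of the second exactly when $y\le x$. So $H$ and $H^*$ act as before on the averages over the cubes, and their strong and weak norms are unchanged.

By increasing affine maps in each coordinate, move the $M$-th example into
$$(M,M+1)\times\big(\tfrac1{M+1},\tfrac1M\big)\times(1,2)^{n-2}.$$
Now sum the measures over $M$. Each orthant $D_z$ or $U_z$ meets finitely many of these boxes, so $V$ and $W$ are finite. Points of different boxes are incomparable, so $H$ is a direct sum. Both weak-type norms are therefore finite, and $N=\infty$.

It remains to make the densities positive. Minkowski's and Hölder's inequalities give, for any pair of measures,
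$$N_{p,p}^{p'}\le\int W^{p'-1}d\sigma,\qquad N_{p,p}^p\le\int V^{p-1}d\omega .$$
We can thus choose finite measures $\sigma_0$ and then $\omega_0$, with everywhere positive finite densities, so that $N_{p,p}(\sigma_0,\omega)$ and $N_{p,p}(\sigma+\sigma_0,\omega_0)$ are finite. The pair $(\sigma+\sigma_0,\omega+\omega_0)$ keeps both weak-type bounds and has $N=\infty$. ∎

## 6. Proof of Theorem D

It suffices to take $n=4$. We use the standard encoding of points and rectangles as orthants:
$$(s,t)\in[s_-,s_+]\times[t_-,t_+]\iff(s,-s,t,-t)\le(s_+,-s_-,t_+,-t_-).\tag{11}$$
The two lexicographic orders below are the digit-reversal device familiar from the van der Corput set and from point–rectangle incidence problems; compare [BCSTT]. An analogous separation of dimensions three and four in extremal graph theory appears in [COZ].

### 6.1. Part (a)

We construct $c>0$ and probability measures $\omega_a,\sigma_b$ with three properties.

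- **(P1)** The $\sigma_b$ are mutually singular.
- **(P2)** $\sigma_b(D_x)\le K_{ab}/c$ for $\omega_a$-a.e. $x$, and $\omega_a(U_y)\le K_{ab}/c$ for $\sigma_b$-a.e. $y$.
- **(P3)** For $x$ in a set of $\omega_a$-measure at least $1-\varepsilon$, we have $\sigma_b(D_x)=K_{ab}/c$ for all $b$.

These properties imply the assertion. By (P2) and Schur's test, the Hardy operator of $\sigma_b$ maps $L^p(\sigma_b)$ to $L^p(\omega_a)$ with norm at most $K_{ab}/c$. Since $q\le p$, for $\sigma=\sum_b\beta_b\sigma_b$ we get
$$\|Hf\|_{L^q(\omega_a)}\le\|Hf\|_{L^p(\omega_a)}\le c^{-1}\sum_bK_{ab}\beta_b\|f\|_{L^p(\sigma_b)} .$$
This gives the upper bound. For the lower bound, use (P1) to take $f$ equal to the constant $f_b$ $\sigma_b$-a.e., and apply (P3).

**Construction when all entries are $0$ or $1$.** Let the rows be $1,\dots,m$. Let $\mathbb G$ be the free abelian group with one generator $e_b$ for each column. Let $e_b^a\in\mathbb G^m$ have $e_b$ in slot $a$ and $0$ elsewhere.

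Consider the lattice $\Lambda=\{\xi\in\mathbb G^m:\sum_i\xi_i=0\}$. Let $P\subset\Lambda$ be a cube with respect to some basis. Take it so large that at least $(1-\varepsilon)|P|$ of its points $\xi$ satisfy
$$\xi+e_b^a-e_b^1\in P\qquad\text{for all }a,b.\tag{12}$$
Put $Y_b=P+e_b^1$ and $Y=\bigcup_bY_b$. The slots of a point of $Y_b$ sum to $e_b$, so the sets $Y_b$ are disjoint.

For each $a$, choose an injective homomorphism $\ell_a:\mathbb G\to\mathbb R$ with $\ell_a(e_b)<0$ exactly when $K_{ab}=1$. Rationally independent values with the right signs will do. For $\xi\in P$, let
$$L_{a,\xi}=\{u\in Y:\ u_i=\xi_i\text{ for }i\ne a,\ \ \ell_a(u_a)<\ell_a(\xi_a)\}.$$
Comparing the sums of the slots shows that, for $u\in Y_b$,
$$u\in L_{a,\xi}\iff u=\xi+e_b^a\ \text{ and }\ K_{ab}=1 .\tag{13}$$

Let $s(u)$ be the rank of $u\in Y$ in the lexicographic order of $(\ell_1(u_1),\dots,\ell_m(u_m))$. Let $t(u)$ be its rank in the lexicographic order of the reversed tuple. The set $L_{a,\xi}$ is the intersection of
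$$\{u_i=\xi_i\text{ for }i<a,\ \ \ell_a(u_a)<\ell_a(\xi_a)\}\quad\text{and}\quad\{u_i=\xi_i\text{ for }i>a\}.$$
The first set is an interval for $s$, and the second is an interval for $t$. By (11) and a translation, there are distinct positive integer points $y_u$, and positive integer points $x_{a,\xi}$, such that
$$y_u\le x_{a,\xi}\iff u\in L_{a,\xi}.$$
Take
$$c=|P|,\qquad\sigma_b=c^{-1}\sum_{u\in Y_b}\delta_{y_u},\qquad\omega_a=c^{-1}\sum_{\xi\in P}\delta_{x_{a,\xi}} .$$
Property (P1) is clear. Property (P2) follows from (13), and (P3) from (12) and (13). Spreading the atoms as in §5.3 makes the measures absolutely continuous and preserves all three.

**Rational entries.** Write $K_{ab}=k_{ab}/d$ with integers $0\le k_{ab}\le d$. Form the matrix with rows $(a,i)$ and columns $(b,j)$, where $i,j\in\mathbb Z/d\mathbb Z$. Its entry is $1$ if $i-j\in\{0,\dots,k_{ab}-1\}$ and $0$ otherwise.

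Each row and each column of the block $(a,b)$ contains exactly $k_{ab}$ ones. Apply the construction to this matrix and average the resulting measures over $i$ and over $j$. The averages satisfy (P1)–(P3) for $K$. ∎

### 6.2. Part (b)

Let $d\ge2$ and $Y=\{1,\dots,d\}^d$. There are $d^d$ axis-parallel lines in $Y$. Each is the intersection of an interval of the lexicographic order with an interval of the lexicographic order of the reversed tuples. By (11), we can identify $Y$ with a subset of $\mathbb R^4_+$ and find points $x_\ell$ with $D_{x_\ell}\cap Y=\ell$ for every line $\ell$.

Let $\omega$ be counting measure on the points $x_\ell$. Let $\sigma$ be counting measure on $Y$, plus an atom of mass $d^{p+d}$ at $y\vee y'$ for every pair $y,y'\in Y$ that is not on a common line.

The added atoms lie below no $x_\ell$. So they are not in $Y$ and do not affect $Hf$ on the support of $\omega$. Hence
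$$\|H1\|_p^p=\|H1_Y\|_p^p=d^{p+d},\qquad\text{and so}\qquad\mathfrak R^p\ge d^p .$$

Now fix $z$ and put $E=D_z\cap Y$. If $E$ contains two points not on a common line, then
$$V(z)\ge d^{p+d}\ge\|H1_{D_z}\|_p^p.$$
Otherwise $E$ is contained in a single line, and every other line meets it in at most one point. Each point lies on $d$ lines, so
$$\|H1_{D_z}\|_p^p\le|E|^p+d|E|\le(d^{p-1}+d)V(z).$$
Thus $\mathfrak T^p\le d^{p-1}+d$, and $\mathfrak R/\mathfrak T\to\infty$ as $d\to\infty$. ∎
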